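\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\zb}{{\bar z}}
\newcommand{\pb}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\begin{document}
\title{\bf Hadamard's problem for Maxwell's equations\\
in media with conformally flat light cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine all smooth media with conformally flat optical metric
  and scalar impedance in which Maxwell's equations satisfy Huygens'
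  principle. Besides plane waves there are five families, in which the
  impedance is the square of a ratio of two orthogonal conformal
  quadratics. Hence Mathisson's theorem, that Huygens' principle forces
  a scalar wave equation on four-dimensional Minkowski spacetime to be
  trivial, does not extend to light in matter. The proof rests on a
  closed formula for the jump of the propagator across the light cone.
\end{abstract}

\section{Introduction}

This paper is concerned with the sharp propagation of light. In empty
space a flash is seen for an instant, and afterwards it is dark again.
For most hyperbolic equations the wave front is instead followed by a
tail which fills the interior of the light cone. An equation without
tails is said to satisfy Huygens' principle, and Hadamard's problem
\cite{hadamard} is to find all such equations within a given class.
For surveys see \cite{guenther_buch,bsw}.

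For scalar equations on four-dimensional Minkowski spacetime the
problem was solved by Mathisson, Hadamard and Asgeirsson
\cite{mathisson,hadamard2,asgeirsson}: whatever lower order terms are
admitted, a Huygens equation is equivalent to the free wave equation.
Nontrivial examples exist in higher dimensions \cite{stellmacher} and
on plane wave spacetimes \cite{guenther}. Maxwell's equations in
vacuum also satisfy Huygens' principle on plane waves \cite{kuenzle}.
For them a sequence of necessary conditions has been derived
\cite{guenther_wuensch,wuensch}, and the converse has been proved for
conformally Ricci-flat metrics and for several Petrov types, see
\cite{mclenaghan_sasse} and the references given there.

In matter, Maxwell's equations contain more than a metric. The
refractive index fixes the light cones, and the impedance is a second,
independent function. It enters only in lower order, and its variation
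reflects a part of the wave. The electromagnetic counterpart of
Mathisson's question is therefore the following. If the light cones
are those of Minkowski spacetime, which impedances produce no tail? To
our knowledge this has been open even for static media of constant
refractive index.

We answer this question completely, for smooth media and without any
symmetry assumption. Apart from plane waves there are exactly five
families. They include the static media $\varepsilon=1/\mu=x_1^2$ and
$\varepsilon=1/\mu=(x_1/x_2)^2$, and the non-magnetic dielectrics
$\varepsilon=t^4$ and $\varepsilon=t^{4/3}$. The main step is to
decompose the jump of the propagator along a light ray into circular
polarizations and to calculate both parts exactly. The part which
reverses the helicity forces the level sets of the impedance to be
spheres. The part which preserves it decides how these spheres are
arranged and how the impedance varies from one to the next.

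The use of covariant Taylor coefficients of the tail goes back to
G\"unther and W\"unsch \cite{guenther_buch,wuensch}. In the present
situation we are able to sum all of them. We also use the light-cone
gauge \cite{kogut_soper} and the scaling of Penrose's plane wave limit
\cite{penrose}. A variable impedance is also known as a dilaton, and
its effect on light has been studied in the eikonal approximation
\cite{ni}. The closest relatives of our examples occur in cosmology,
where some waves have tails that do not depend on the spatial position
\cite{bhp,chu}. The simplest such tail, that of the massless scalar
field on de Sitter spacetime, enters our proof.

Section~2 introduces the media and their propagators. The formula for
the tail is proved in section~3, and the classification is stated and
proved in section~4. We close with the questions that remain open.

\section{Electromagnetic waves in a medium}

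\subsection{Notions from conformal geometry}

All our statements are local and conformally invariant. We therefore
work in an open subset of Minkowski spacetime, with metric $g$ of
signature $(+---)$. We write $x\cdot y=g(x,y)$ and $x^2=x\cdot x$, and
extend $g$ bilinearly to complex vectors. Besides Cartesian
coordinates $(t,x_1,x_2,x_3)$ we use null coordinates, in which
\begin{equation}
  g=2(du\,dv-dz\,d\zb),\qquad
  \square=2(\partial_u\partial_v-\partial\pb),\qquad \partial=\partial_z .
\end{equation}

By a \emph{quadratic} we mean a function $q(x)=a+b\cdot x+c\,x^2$ with
real coefficients. The quadratics form a six-dimensional space $\Qc$
with the scalar product $\ip qq=b^2-4ac$ of signature $(2,4)$. At
every point we have
\begin{equation}
\label{eq_product}
  \ip q{\tilde q}=\nabla q\cdot\nabla\tilde q
  -\tfrac14\,(q\,\square\tilde q+\tilde q\,\square q).
\end{equation}
The light cone of $x$ is the zero set of $\sigma_x(y)=(y-x)^2$, and
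$\ip q{\sigma_x}=-2q(x)$. A quadratic which vanishes at $x$ together
with its differential is a multiple of $\sigma_x$. The zero set of a
nonconstant quadratic with $\ip qq=0$ is a light cone or a null
hyperplane.

Local conformal transformations act on quadratics, up to a common
factor, by isometries of $\Qc$, and every isometry arises in this way.
In particular, a special conformal transformation fixing the origin
keeps $a$ and replaces $b$ by $b+2a\,b_0$, where the vector $b_0$ is
arbitrary.

\subsection{The propagator}

A \emph{medium} is given by a smooth positive function $Y=e^{2f}$, the
reciprocal of the impedance. Maxwell's equations read
\begin{equation}
\label{eq_maxwell}
  F=dA,\qquad \partial_a(YF^{ab})=J^b .
\end{equation}
An isotropic body with permittivity $\varepsilon$ and permeability
$\mu$ has the optical metric $dt^2/(\varepsilon\mu)-d\vec x^{\,2}$ and
$Y=\sqrt{\varepsilon/\mu}$. It is described by (\ref{eq_maxwell})
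whenever this metric is conformally flat. We abbreviate
\begin{equation}
  N=\nabla f\cdot\nabla f .
\end{equation}

Let $\Oc$ be a double cone. The gauge-fixed operator
\begin{equation}
  A_b\mapsto\partial^a(YF_{ab})+Y\partial_b\bigl(Y^{-1}\partial^a(YA_a)\bigr)
\end{equation}
is formally self-adjoint, and it is $Y$ times a normally hyperbolic
operator. We recall the standard facts about normally hyperbolic
operators on $\Oc$ \cite{friedlander,guenther_buch}. There is a unique
retarded fundamental solution. It is the sum of a multiple of
$\delta((x-y)^2)$ and a function supported in the future cone, which
is smooth up to the boundary and solves a characteristic initial value
problem. The expansion of this function at the cone is Hadamard's
series, whose coefficients are obtained from transport equations along
the segment from $y$ to $x$. Their Taylor coefficients at $x=y$ are
universal polynomials in the derivatives of the coefficients of the
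operator. For $\square+P$ with a matrix potential $P$ the series
starts with
\begin{equation}
\label{eq_hadamard}
  \frac1{2\pi}\,\delta((x-y)^2)-\frac{[P]}{8\pi}\,\theta((x-y)^2)+\dots
\end{equation}
Here and below, $[\,\cdot\,]$ is the mean value over the segment from
$y$ to $x$.

Let $G_{ab}(x,y)$ be the retarded fundamental solution of the
gauge-fixed operator. A conserved current of compact support in $\Oc$
has the form $J^b=\partial_aM^{ab}$ with $M$ antisymmetric and of
compact support. Its retarded field is
\begin{equation}
\label{eq_field}
  F_{ab}(x)=-\frac12\int S_{ab,cd}(x,y)M^{cd}(y)\,d^4y,\qquad S=d_xd_yG .
\end{equation}
The propagator $S$ is a two-form in each variable, and as such it is
conformally invariant. By self-adjointness it solves the source-free
equations in both variables for $x\neq y$. Its restriction to the
interior of the future cone is the \emph{tail} $T(x,y)$, which extends
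smoothly to the boundary.

\subsection{Huygens' principle}

\begin{defi}
  A medium satisfies Huygens' principle if every point lies in a
  double cone in which $T=0$.
\end{defi}

Equivalently, the field (\ref{eq_field}) vanishes at every point which
lies in the timelike future of all points of $\supp M$. The following
media will turn out to be the only ones with this property.

\begin{defi}
  Let $U,V$ be linearly independent quadratics, and consider a domain
  in which $V$ has no zeros. A medium on this domain is
  \begin{enumerate}
  \item a \emph{plane wave} if $Y$ is a smooth function of $U/V$ and
    \[\ip UU=\ip UV=\ip VV=0;\]
  \item an \emph{orthogonal ratio} if $Y=(U/V)^2$ and $\ip UV=0$, while
    $\ip UU$ and $\ip VV$ are not both zero.
  \end{enumerate}
\end{defi}

By Witt's theorem a conformal transformation brings a plane wave into
the form $Y=Y(u)$. Constants are included. The orthogonal ratios are
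distinguished by the signs of $\ip UU$ and $\ip VV$. Up to conformal
transformations, constant factors and the duality $Y\mapsto1/Y$, they
are
\begin{equation}
\label{eq_five}
  Y=t^2,\quad x_1^2,\quad \Bigl(\frac t{x_1}\Bigr)^2,\quad
  \Bigl(\frac{x_1}{x_2}\Bigr)^2,\quad
  \Bigl(\frac{2t}{1-t^2+|\vec x|^2}\Bigr)^2 .
\end{equation}
For an orthogonal ratio, (\ref{eq_product}) gives
\begin{equation}
\label{eq_N}
  N=\frac{\ip UU+Y\ip VV}{U^2}.
\end{equation}
Thus $N\neq0$ on a dense set. Since $N=0$ for plane waves, no
orthogonal ratio is equivalent to one of them.

\section{The tail along a light ray}

Let $l$ be a future directed null vector, and let $m$ be a complex
null vector with $l\cdot m=0$ and $m\cdot\bar m=-1$. Then $m$ and
$\bar m$ are the two circular polarizations of a ray with direction
$l$. Subscripts on $f$ denote derivatives.

\begin{thm}
\label{thm_tail}
For every smooth medium and $x=y+\tau l$, $\tau>0$, we have
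\begin{equation}
  4\pi e^{f(x)+f(y)}\,T(l,m;l,m)=R_-,\qquad
  4\pi e^{f(x)+f(y)}\,T(l,m;l,\bar m)=R_+,
\end{equation}
where
\begin{align}
\label{eq_Rminus}
  R_-&=\frac{f_m(x)^2f_l(y)-f_l(x)f_m(y)^2}{\tau}-f_l(x)f_l(y)\,[f_{mm}],\\
\label{eq_Rplus}
  R_+&=\frac{\square f(x)f_l(y)-f_l(x)\square f(y)}{2\tau}
  +\frac{[N]-\nabla f(x)\cdot\nabla f(y)}{\tau^2}\nonumber\\
  &\quad-\frac12f_l(x)f_l(y)\,[N].
\end{align}
\end{thm}

Both expressions are smooth at $\tau=0$, where
\begin{align}
\label{eq_Rminus0}
  R_-&=-(f_l^2f_{mm}-2f_lf_mf_{lm}+f_m^2f_{ll}),\\
\label{eq_Rplus0}
  6R_+&=3f_l\,\square f_l-3f_{ll}\,\square f+2\nabla f_l\cdot\nabla f_l
  -\nabla f\cdot\nabla f_{ll}-3Nf_l^2 .
\end{align}

We choose null coordinates with $l=\partial_u$ and $m=\partial_z$ such
that the ray is the axis $v=z=0$. The theorem will first be proved for
media that do not depend on $v$. The general case then follows by
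symmetry.

\subsection{Media with a null symmetry}

Let $f$ be a real polynomial in $u,z,\zb$, and write $k=\partial_v$.
Integration from $v=-\infty$ brings a retarded potential into the
gauge $A_v=0$, and it remains retarded. Put $\varphi=e^fA_z$ and
$\chi=e^fA_\zb$. If $J^u=0$, the $u$-component of (\ref{eq_maxwell})
gives
\begin{equation}
  e^fkA_u=\rho,\qquad \rho=(\pb+f_\zb)\varphi+(\partial+f_z)\chi .
\end{equation}
Hence
\begin{align}
\label{eq_Fuz}
  e^fkF_{uz}&=k(\partial_u-f_u)\varphi-(\partial-f_z)\rho,\\
  e^fF_{z\zb}&=(\partial-f_z)\chi-(\pb-f_\zb)\varphi .\nonumber
\end{align}
The $\zb$-component of (\ref{eq_maxwell}) is
$\partial_u(YF_{vz})+k(YF_{uz})+\partial(YF_{z\zb})=-J^\zb$. Together
with the $z$-component it becomes
\begin{equation}
\label{eq_reduced}
  (\square+P)\binom\varphi\chi=-e^{-f}\binom{J^\zb}{J^z},\qquad
  P=2\begin{pmatrix}f_zf_\zb&-f_{zz}\\-f_{\zb\zb}&f_zf_\zb\end{pmatrix}.
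\end{equation}
Away from the source we can use this to eliminate
$k\partial_u\varphi$ from (\ref{eq_Fuz}). Since $e^fF_{vz}=k\varphi$
and $e^fF_{v\zb}=k\chi$, one more derivative gives
\begin{equation}
\label{eq_elim}
\begin{gathered}
  -k^2e^fF_{uz}=\Bc\,e^fF_{vz}+\Cc\,e^fF_{v\zb},\\
  \Bc=f_uk+f_{z\zb}+f_\zb\partial-f_z\pb,\qquad \Cc=\partial^2-f_z^2 .
\end{gathered}
\end{equation}
In this form no integration in $v$ is involved, so (\ref{eq_elim})
holds for every local source-free solution. So does the conjugate
identity for $F_{u\zb}$.

Let $\Gamma=(\Gamma_{ij})$ be the retarded fundamental solution of
$\square+P$, and let $\Sc=e^{f(x)+f(y)}S$. If only $M^{vz}$ and
$M^{v\zb}$ are nonzero, then $J^u=0$, $J^z=kM^{vz}$ and
$J^\zb=kM^{v\zb}$. Comparing (\ref{eq_reduced}) with (\ref{eq_field}),
we find
\begin{equation}
  \begin{pmatrix}\Sc_{vz,v\zb}&\Sc_{vz,vz}\\
  \Sc_{v\zb,v\zb}&\Sc_{v\zb,vz}\end{pmatrix}=k^2\,\Gamma .
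\end{equation}
Now we apply (\ref{eq_elim}) in both variables, in the region
$\tau=u-u'>0$. In this subsection a prime refers to the point $y$. All
kernels depend on $v,v'$ only through $v-v'$ and vanish for $v<v'$.
Thus $k'=-k$, and factors $k$ can be cancelled. We obtain
\begin{align}
\label{eq_Sminus}
  k^2\Sc_{uz,uz}&=\Bc\Bc'\Gamma_{12}+\Bc\Cc'\Gamma_{11}
  +\Cc\Bc'\Gamma_{22}+\Cc\Cc'\Gamma_{21},\\
\label{eq_Splus}
  k^2\Sc_{uz,u\zb}&=\Bc\bar\Bc'\Gamma_{11}+\Cc\bar\Cc'\Gamma_{22}
  +\Bc\bar\Cc'\Gamma_{12}+\Cc\bar\Bc'\Gamma_{21}.
\end{align}

We have $(x-y)^2=2\tau\omega$ with $\omega=v-v'-|z-z'|^2/\tau$. By
(\ref{eq_hadamard}), Hadamard's series takes the form
\begin{equation}
  \Gamma\sim\frac1{4\pi\tau}\sum_{j\geq0}\gamma_j\,k^{-j}\delta(\omega),
  \qquad\gamma_0=\mathbf 1,\quad\gamma_1=-\frac\tau2\,[P],
\end{equation}
with coefficients independent of $v$ and $v'$. The value of the tail
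on the ray is the coefficient of $\theta(v-v')=k^{-1}\delta(v-v')$ at
$z=z'=0$. So we need the coefficient of $k\,\delta(v-v')$ on the right
of (\ref{eq_Sminus}) and (\ref{eq_Splus}).

The first transverse derivatives of $\omega$ vanish at $z=z'=0$.
Transverse derivatives can therefore act on $\delta(\omega)$ only in
pairs, one barred and one unbarred, and each pair produces one factor
$k$. The pairs $\partial\pb'$ and $\pb\partial'$ give $k/\tau$. Each
product of two operators thus yields at most $k^2$, and only
$\gamma_0$ and $\gamma_1$ contribute. The power $k^2$, which
$\gamma_1$ requires, occurs only in $\Bc\Bc'$, $\Bc\bar\Bc'$ and
$\Cc\bar\Cc'$. Omitting the factor $1/(4\pi\tau)$, the contributions
are
\begin{equation}
\begin{aligned}
  \Bc\Bc'\Gamma_{12}:&\quad-\tau f_uf_u'\,[f_{zz}],\\
  \Bc\Cc'\Gamma_{11}:&\quad-f_u(f_z')^2,\\
  \Cc\Bc'\Gamma_{22}:&\quad f_z^2f_u',\\
  \Bc\bar\Bc'\Gamma_{11}:&\quad f_uf'_{z\zb}-f_{z\zb}f_u'
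     +(f_\zb f_z'+f_zf_\zb')/\tau+\tau f_uf_u'\,[f_zf_\zb],\\
  \Cc\bar\Cc'\Gamma_{22}:&\quad-2\,[f_zf_\zb]/\tau .
\end{aligned}
\end{equation}
The other three terms give nothing, because $\gamma_0$ is diagonal.
For the present media $\square f=-2f_{z\zb}$ and $\nabla
f(x)\cdot\nabla f(y)=-(f_zf'_\zb+f_\zb f_z')$. The sums are therefore
(\ref{eq_Rminus}) and (\ref{eq_Rplus}).

\subsection{General media}

Now let $f$ be arbitrary. Take the difference of the two sides in one
of the asserted identities, and let $D$ be one of its Taylor
coefficients at $\tau=0$. Then $D$ is a universal polynomial in the
derivatives of $f$ at $y$ of order at least one. It has two
symmetries.

The first comes from the conformal maps
\begin{equation}
\label{eq_scaling}
  \Phi_\lambda(u,v,z)=(u,\lambda^2v,\lambda z),
\end{equation}
which fix the ray pointwise. If $f$ is replaced by
$f\circ\Phi_\lambda$, the two components of $T$ are multiplied by
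$\lambda^2$, and so are $R_\pm$. Thus $D$ is homogeneous of weight
two, where $\partial_u$ has weight zero, $\partial$ and $\pb$ have
weight one, and $\partial_v$ has weight two. By the previous
subsection $D$ vanishes if all $v$-derivatives do. Hence
\begin{equation}
  D=\sum_jC_j\,\partial_u^jf_v ,
\end{equation}
where the $C_j$ are polynomials in $f_u,f_{uu},\dots$

The second symmetry is the invariance under the null rotations
\begin{equation}
  \partial_u\mapsto\partial_u,\qquad\partial\mapsto\partial+c\,\partial_u,\qquad
  \partial_v\mapsto\partial_v+\bar c\,\partial+c\,\pb+|c|^2\partial_u .
\end{equation}
They fix $l\wedge m$, and hence the two components of $T$. They
obviously fix $R_+$. They also fix $R_-$, because
$\tau[f_{lm}]=f_m(x)-f_m(y)$ and $\tau[f_{ll}]=f_l(x)-f_l(y)$. The
term linear in $\bar c$ now gives $\sum_jC_j\,\partial_u^jf_z=0$
identically. So all $C_j$ vanish, and $D=0$.

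The two sides thus have the same Taylor series. On the cone, $T$ is a
finite combination of derivatives of Hadamard coefficients. By the
transport equations it is analytic in $\tau$ if $f$ is a polynomial,
and it depends continuously on finitely many derivatives of $f$ near
the segment. The same holds for $R_\pm$. Theorem~\ref{thm_tail}
follows for polynomials, and then for all smooth $f$ by
approximation.\qed

\begin{example}
  Let $f=\alpha\ln t$ and $l=\partial_t+\partial_{x_3}$. If $t_1$ and
  $t_2$ are the times of $x$ and $y$, then $R_-=0$ and
  \begin{equation}
    R_+=\frac{\alpha^2-\alpha^4}{2\,t_1^2t_2^2}.
  \end{equation}
  For $\alpha=\pm1$ the terms of second and fourth order in the
  inhomogeneity cancel. These media are therefore missed by the lowest
  order of perturbation theory.
\end{example}

\section{Media without tails}

Our main result is the following.

\begin{thm}
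\label{thm_main}
A smooth medium satisfies Huygens' principle if and only if every
point has a neighbourhood in which it is a plane wave or an orthogonal
ratio.
\end{thm}

We first show that these media have no tails. This part does not use
theorem~\ref{thm_tail}. For the converse we solve $R_-=0$, and then
$R_+=0$, separately for $N\not\equiv0$ and $N\equiv0$.

\subsection{Plane waves and orthogonal ratios}

\begin{thm}
\label{thm_suff}
Plane waves and orthogonal ratios satisfy Huygens' principle.
\end{thm}

\begin{proof}
  A medium $Y(u)$ is defined on a whole slab $u_1<u<u_2$, which is
  causally convex. It is invariant under translations in $v,z$ and
  under the maps (\ref{eq_scaling}), and so is $T$. Put $y$ on the
  axis, and let $x$ be in its timelike future. Under $\Phi_\lambda$
  every coordinate two-form is multiplied by a positive power of
  $\lambda$. Each component therefore satisfies
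  $T_{ab,cd}(x,y)=\lambda^jT_{ab,cd}(\Phi_\lambda x,y)$ with $j\geq2$.
  For $\lambda\to0$ the point $\Phi_\lambda x$ tends to a point on the
  cone of $y$, near which $T$ is bounded. Hence $T=0$.

  Now let $Y=I^2$ with $I=U/V$ be an orthogonal ratio, and put
  $\kappa=\ip VV$. We pass to the metric $\hat g=V^{-2}g$, and in the
  rest of this proof $\nabla$, $\dv$ and contractions refer to it. For
  $W\in\Qc$ and $h=W/V$, the transformation law of the connection and
  (\ref{eq_product}) give
  \begin{equation}
  \label{eq_hess}
    \nabla_a\nabla_bh=(\kappa h-\ip VW)\,\hat g_{ab}.
  \end{equation}
  Also $\hat\square(V\phi)=V^3(\square-2\kappa V^{-2})\phi$. Since $V$
  is affine along null lines, $[V^{-2}]=1/(V(x)V(y))$ on the cone, and
  $\phi=1/V$ is a solution. By (\ref{eq_hadamard}) the tail of
  $\square-2\kappa V^{-2}$ is therefore $\kappa/(4\pi V(x)V(y))$. This
  is the known fact that the retarded fundamental solution of
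  $\hat\square$ is constant inside the cone.

  Let $F$ be the retarded field of a source $M$. Choose $W$ with $\ip
  VW=0$ and put
  \begin{equation}
    H=*F,\quad\psi=IH,\quad X=\nabla I,\quad Z=\nabla h,\quad
    \beta=\psi(X,Z).
  \end{equation}
  By (\ref{eq_hess}) we have $\nabla X=\kappa I\cdot\mathbf 1$ and
  $\nabla Z=\kappa h\cdot\mathbf 1$. In particular, $c_1=X\cdot
  X-\kappa I^2$ and $c_2=X\cdot Z-\kappa Ih$ are constant. Outside
  $\supp M$, Maxwell's equations say that $d(I\psi)=0$ and $\dv H=0$,
  where $(\dv H)_b=\nabla^aH_{ab}$. Let $\iota$ denote contraction in
  the first argument, and let $\vartheta=IZ-hX$. The first equation,
  evaluated on $X$ and $Z$, gives
  \begin{equation}
    d\beta=\iota_X\nabla_Z\psi-\iota_Z\nabla_X\psi-\beta\,\frac{dI}I
    -(X\cdot X)\,\iota_ZH+(X\cdot Z)\,\iota_XH-\kappa\,\iota_\vartheta\psi .
  \end{equation}
  The second equation means $\dv\psi=\iota_XH$. For the two-form
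  $\Theta=dI\wedge\iota_Z\psi-dh\wedge\iota_X\psi$ it gives
  \begin{equation}
    \dv\Theta=\iota_Z\nabla_X\psi-\iota_X\nabla_Z\psi+\beta\,\frac{dI}I
    +2\kappa\,\iota_\vartheta\psi .
  \end{equation}
  The sum is $-c_1\iota_ZH+c_2\iota_XH=-\dv((c_1h-c_2I)H)$. Hence the
  smooth one-form
  \begin{equation}
    j=d\beta+\dv\bigl(\Theta+(c_1h-c_2I)H\bigr)
  \end{equation}
  is supported in $\supp M$, and $\beta$ is the retarded solution of
  $\hat\square\beta=\dv j$.

  Let $x$ be in the timelike future of all points of $\supp M$. Then
  $\beta(x)$ is a constant multiple of the integral of $\dv j$, which
  is zero. Since $V(x)\neq0$, we have
  $\Qc=V^\perp\oplus\mathbb R\sigma_x$, so the vectors $Z(x)$ span the
  tangent space. Thus $\iota_X{*F}=0$ at $x$. The same argument applies
  to the dual field $Y{*F}$, with $U$ and $V$ interchanged, and yields
  $\iota_XF=0$. Together these equations imply $F=0$ wherever $X$ is
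  not null. By (\ref{eq_N}) such points are dense.
\end{proof}

\subsection{The level sets of the impedance}

From now on we assume that $T=0$ in a double cone $\Oc$. By
theorem~\ref{thm_tail}, $R_+$ and $R_-$ vanish on all null segments in
$\Oc$.

\begin{thm}
\label{thm_spheres}
On the set where $df\neq0$ there is a smooth function $\lambda$ such
that the quadratic
\begin{equation}
\label{eq_qx}
  q_x(y)=\nabla f(x)\cdot(y-x)+\tfrac12\lambda(x)(y-x)^2
\end{equation}
changes only by a nonzero factor when $x$ moves along a level set of
$f$.
\end{thm}

\begin{proof}
  Put $\xi=\nabla f$. Let $X$ be a complex null vector with $df(X)=0$
  which is not proportional to $\xi$. The two totally null planes
  through $X$ span $X^\perp$, so $df$ is nonzero on one of them. This
  plane has a basis $l,m$ as in theorem~\ref{thm_tail}, and $X$ is a
  multiple of $f_lm-f_ml$. By (\ref{eq_Rminus0}) the Hessian of $f$
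  vanishes on $X$.

  On $\ker df$ the metric has rank three or two, so as a polynomial it
  has no repeated factor. The Hessian vanishes on its zero set and is
  therefore a multiple $\lambda g$ of it. For vectors $X$ tangent to
  the level set this means
  \begin{equation}
  \label{eq_umbilic}
    \nabla_X\xi=\lambda X+\Upsilon(X)\,\xi
  \end{equation}
  with a one-form $\Upsilon$.

  The rest is the classical argument for umbilic hypersurfaces, which
  we give in a form that includes null points. Put
  $\nu=d\lambda-\lambda\Upsilon$. For commuting tangent fields $X,X'$,
  flatness implies that $\nu(X)X'-\nu(X')X$ is a multiple of $\xi$.
  Choosing $X'\notin\spn(X,\xi)$, we get $\nu(X)=0$. With
  (\ref{eq_umbilic}), the derivative of $q_x$ with respect to $x$ in
  the direction $X$ is then $\Upsilon(X)q_x$.
\end{proof}

Letting $x$ run through a transversal curve, we obtain locally a
smooth curve $q(s)\in\Qc$ such that $\{f=s\}$ is the zero set of
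$q(s)$. On this set $q'(s)\,df=-dq(s)\neq0$, where $q'=\partial
q/\partial s$. So $q'(s)$ has no zeros there, and $q(s)$, $q'(s)$ are
independent.

If the curve lies in a plane $\Pi\subset\Qc$, we say that the level
sets form a \emph{pencil}. In this case let $U=q_x$ and $V$ be a basis
of $\Pi$. Then $V(x)\neq0$, and near $x$ the function $f$ is a smooth
function of $U/V$.

\subsection{Media with non-null gradient}

\begin{thm}
\label{thm_nonnull}
If $N$ does not vanish identically in $\Oc$, the medium is an
orthogonal ratio in $\Oc$.
\end{thm}

\begin{proof}
  We begin near a point where $N\neq0$.

  \emph{The level sets form a pencil.} Move the point to the origin
  and subtract a constant so that $f(0)=0$. Expand
  $q(s)=q_0+sq_1+s^2q_2+\dots$. Multiplying $q(s)$ by a function of
  $s$, we arrange $q_1(0)=1$ and $q_2(0)=0$. A special conformal
  transformation then removes the linear part of $q_1$. Thus
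  \begin{equation}
    q_0=-a\cdot x-\alpha_0x^2,\qquad q_1=1+\alpha_1x^2,\qquad
    q_2=b\cdot x+\alpha_2x^2,
  \end{equation}
  with $a^2\neq0$. Solving $q(s)=0$ for $s$ gives, up to terms of
  fourth order,
  \begin{equation}
    f=a\cdot x+\alpha_0x^2-\alpha_1(a\cdot x)\,x^2-(a\cdot x)^2(b\cdot x)
    -q_3(0)\,(a\cdot x)^3 .
  \end{equation}
  At the origin $f_{ll}=0$, and $\nabla f_l=2\alpha_0l$ is null.
  Moreover $\square f_l=-2a^2(b\cdot l)$ up to a multiple of $a\cdot
  l$, and $\nabla f\cdot\nabla f_{ll}=-4a^2(a\cdot l)(b\cdot l)$ up to
  a multiple of $(a\cdot l)^2$. So (\ref{eq_Rplus0}) becomes
  \begin{equation}
    0=(a\cdot l)\bigl(C\,a\cdot l-2a^2\,b\cdot l\bigr),
  \end{equation}
  with a number $C$ independent of $l$. Hence $b$ is a multiple of
  $a$, that is, $q_2\in\spn(q_0,\sigma_0)$.

  In a form which is independent of our normalizations, this says that
  \begin{equation}
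    q''(s)\in\spn\bigl(q(s),q'(s),\sigma_x\bigr)
  \end{equation}
  for all $x$ in the level set. If $q''$ were independent of $q$ and
  $q'$, all these $\sigma_x$ would lie in $\spn(q,q',q'')$. The points
  $x$ would then lie in an affine two-plane, which is impossible for a
  hypersurface. So $q''\in\spn(q,q')$, and this plane is independent
  of $s$.

  \emph{The equation for the profile.} Take $U=q(0)$ and choose $V$ in
  the plane orthogonal to $U$. As before we can arrange $V(0)=1$ and
  $dV(0)=0$. Then
  \begin{equation}
    U=a\cdot x,\quad V=1-\tfrac14Ka^2x^2,\quad \ip UU=a^2,\quad\ip VV=Ka^2
  \end{equation}
  with a real number $K$, and $f$ is a function of $r=U/V$. Choose a
  null vector $l$ with $a\cdot l=1$. (The sign of $l$ is irrelevant in
  the equation $R_+=0$.) Along the line $x=rl$ one finds, with
  $n=1+Kr^2$,
  \begin{equation}
    \square r=3Ka^2r,\qquad
    (\nabla r)_1\cdot(\nabla r)_2=\tfrac12a^2(n_1+n_2).
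  \end{equation}
  The indices refer to two points of the line. With $p=df/dr\neq0$ and
  $\tau=r_1-r_2$, the equation $\tau^3R_+/a^2=0$ reads
  \begin{multline}
  \label{eq_profile_r}
    \frac{\tau^2}2\,p_1p_2\Bigl(\frac np\frac{dp}{dr}+3Kr\Bigr)\Big|_{r_2}^{r_1}
    -\frac\tau2\,p_1p_2(n_1+n_2)\\
    +\Bigl(1-\frac{\tau^2}2p_1p_2\Bigr)\int_{r_2}^{r_1}p^2n\,dr=0 .
  \end{multline}

  Let $\sn\eta$ and $\cs\eta$ be the solutions of $\ddot\phi=-K\phi$
  with initial data $(0,1)$ and $(1,0)$, where the dot is $d/d\eta$.
  Substitute $r=\sn\eta/\cs\eta$, so that $n=1/\cs^2\eta$, and put
  \begin{equation}
    w=\dot f=np,\qquad \mathsf S=\sn(\eta_1-\eta_2),\qquad
    \mathsf C=\cs(\eta_1-\eta_2).
  \end{equation}
  We have $\tau=\mathsf S/(\cs\eta_1\cs\eta_2)$ and
  $\cs^2\eta_1+\cs^2\eta_2-K\mathsf S^2=2\mathsf C\cs\eta_1\cs\eta_2$.
  Therefore (\ref{eq_profile_r}) turns into
  \begin{equation}
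  \label{eq_profile}
    \frac{\mathsf S^2}2(\dot w_1w_2-w_1\dot w_2)-\mathsf{SC}\,w_1w_2
    +\Bigl(1-\frac{\mathsf S^2}2w_1w_2\Bigr)\int_{\eta_2}^{\eta_1}w^2d\eta=0 .
  \end{equation}

  \emph{Its solutions.} Expand (\ref{eq_profile}) about the midpoint.
  The coefficient of $(\eta_1-\eta_2)^3$ gives
  \begin{equation}
    2w\ddot w-\dot w^2+4Kw^2-3w^4=0 .
  \end{equation}
  As $w\neq0$, it follows that $w$ is analytic. It is not constant.
  Otherwise $K=3w^2/4>0$, and (\ref{eq_profile}), continued to the
  first positive zero of $\mathsf S$, would give $w=0$. The
  differential equation has the first integral
  \begin{equation}
  \label{eq_quartic}
    \dot w^2=w^4-4Kw^2+cw .
  \end{equation}

  Suppose that $c\neq0$. Then $0$ is a simple root of the quartic. We
  regard $\eta_2$ as a function of $w_2$ and continue
  (\ref{eq_profile}) along a complex path which leads to $w_2=0$ and
  avoids the other roots. Along this path $\eta_2$ and the integral
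  have finite limits, while $w_2$ and $\dot w_2$ tend to zero. So the
  limit of the integral is zero for all $\eta_1$. Differentiation in
  $\eta_1$ gives $w=0$, a contradiction.

  Thus $c=0$, and $\zeta=1/w$ satisfies $\dot\zeta^2=1-4K\zeta^2$ and
  $\ddot\zeta=-4K\zeta$. Let $\zeta_0,\zeta_1$ be its initial data at
  $\eta=0$, and define
  \begin{equation}
    \phi_1=\zeta_0\cs\eta+\frac{\zeta_1+1}2\sn\eta,\qquad
    \phi_2=\cs\eta+\frac{\zeta_1-1}{2\zeta_0}\sn\eta .
  \end{equation}
  Then $\dot\phi_1\phi_2-\phi_1\dot\phi_2=1$ and
  $\dot\phi_1\dot\phi_2+K\phi_1\phi_2=0$. By the second identity
  $\phi_1\phi_2$ solves the same initial value problem as $\zeta$. By
  the first one, $w$ is then the logarithmic derivative of
  $\phi_1/\phi_2$. Hence $e^f$ is a constant multiple of
  \begin{equation}
    \frac{\phi_1}{\phi_2}=\frac{\zeta_0V+\frac12(\zeta_1+1)U}
    {V+\frac1{2\zeta_0}(\zeta_1-1)U}.
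  \end{equation}
  The scalar product of numerator and denominator is
  $a^2(4K\zeta_0^2+\zeta_1^2-1)/(4\zeta_0)=0$. So the medium is an
  orthogonal ratio near every point with $N\neq0$.

  \emph{Extension to $\Oc$.} Changing notation, let $e^f=U/V$ be an
  orthogonal ratio on some open set. The plane $\spn(U,V)$ has at most
  two null directions, so it contains $\sigma_x$ for at most two
  points $x$. Removing them from $\Oc$ leaves a connected set $\Oc'$.
  Let $\mathcal Z\subset\Oc'$ be the closed, nonempty set on which
  $e^fV-U$ vanishes to infinite order.

  At $x\in\mathcal Z$ the quadratic $U-e^{f(x)}V$ vanishes, and it is
  not a multiple of $\sigma_x$. Its differential $Ve^fdf$ is therefore
  nonzero at $x$. Equation (\ref{eq_N}) holds at $x$ to infinite order
  and shows that $N(x)\neq0$ or $dN(x)\neq0$. In a suitable
  neighbourhood of $x$ the set $\{N\neq0\}$ is thus dense and has at
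  most two components, each with $x$ in its closure. On each of them
  $e^f$ is a ratio $U_1/V_1$ of quadratics. The polynomial $UV_1-U_1V$
  vanishes to infinite order at $x$, hence identically.

  So $\mathcal Z$ is open, and $e^fV=U$ on $\Oc$. We have seen that
  $V$ has no zeros in $\mathcal Z=\Oc'$. A quadratic has no isolated
  zeros, so $V$ has none in $\Oc$.
\end{proof}

\subsection{Media with null gradient}

\begin{thm}
\label{thm_null}
If $N=0$ in $\Oc$, the medium is a plane wave near every point of
$\Oc$.
\end{thm}

\begin{proof}
  Now $\nabla_\xi\xi=0$, and the trace of the Hessian gives $\square
  f=2\lambda$. With this value of $\lambda$, (\ref{eq_qx}) defines a
  null quadratic $q_x$ which depends continuously on $x\in\Oc$. For
  $x=y+\tau l$ we evaluate (\ref{eq_product}) at $x$ and find
  \begin{equation}
  \label{eq_orth}
    \ip{q_x}{q_y}=\nabla f(x)\cdot\nabla f(y)
    +\frac\tau2\bigl(f_l(x)\square f(y)-\square f(x)f_l(y)\bigr)
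    =-\tau^2R_+=0 .
  \end{equation}

  Let $\mathcal P$ be the set where $df\neq0$. Through $x\in\mathcal
  P$ choose a null line transversal to the level sets. By
  (\ref{eq_orth}) the quadratics $q(s)$ span a totally null subspace
  $\Pi\subset\Qc$, which has dimension two because of the signature.
  So the level sets form a pencil, and the medium is a plane wave near
  $x$. Outside the closure of $\mathcal P$ it is locally constant. It
  remains to consider a boundary point $x_0$ of $\mathcal P$.

  For $x\in\mathcal P$ let $\Sigma_x$ be the component of the level
  set in $\mathcal P$ which contains $x$. The plane $\Pi$ is the same
  along $\Sigma_x$. Let $U=q_x$ and $V$ be a basis of it. Since $f$ is
  locally a function of $U/V$, we have $V(y)q_y=cU$ for
  $y\in\Sigma_x$, with a constant $c\neq0$. This persists at a limit
  point $y\in\Oc$ of $\Sigma_x$, so $V(y)\neq0$. If $df(y)$ were zero,
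  $U$ would be a multiple of $\sigma_y$, and $\ip UV=0$ would give
  $V(y)=0$. Hence $\Sigma_x$ is closed in $\Oc$.

  Thus $\Sigma_x$ is a full component of the intersection of $\Oc$
  with a null hyperplane or a light cone. Since $\Oc$ is convex, the
  vertex of such a cone lies outside $\Oc$. For $x$ near $x_0$,
  therefore, $\Sigma_x$ coincides with $\{q_x=0\}$ in a coordinate
  ball of fixed radius about $x$, and its curvature there is uniformly
  bounded. If $x,y\in\mathcal P$ are sufficiently close to $x_0$, some
  null line through $y$ meets $\Sigma_x$. Then $\ip{q_x}{q_y}=0$ by
  (\ref{eq_orth}). So all these $q_x$ lie in a single totally null
  plane $\Pi$.

  Not all elements of $\Pi$ vanish at $x_0$. Otherwise $x_0$ would lie
  on $\Sigma_x$, where $V$ has no zeros. Choose a basis with
  $V(x_0)\neq0$. Then $\sigma_{x_0}\notin\Pi$, so $d(U/V)\neq0$ at
  $x_0$. Near $x_0$ we have $df\wedge d(U/V)=0$, both in $\mathcal P$
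  and outside it. Hence $f$ is a smooth function of $U/V$.
\end{proof}

Theorems~\ref{thm_suff}, \ref{thm_nonnull} and~\ref{thm_null} together
prove theorem~\ref{thm_main}.\qed

\medskip
We illustrate the result by two classes of ordinary isotropic media on
connected domains.

\begin{example}
  Consider a static medium with $\varepsilon\mu=1$, so that
  $Y=\varepsilon$. If it satisfies Huygens' principle and is not
  homogeneous, it is an orthogonal ratio. Its level sets are invariant
  under time translations, so $U$ and $V$ are affine functions of
  $\vec x$ with orthogonal gradients. Up to a Euclidean motion, the
  media without tails are therefore exactly
  \begin{equation}
    \varepsilon=c,\qquad \varepsilon=c\,x_1^{\pm2},\qquad
    \varepsilon=c\,(x_1/x_2)^2 .
  \end{equation}
\end{example}

\begin{example}
  Consider a dielectric with $\mu=1$ and $\varepsilon=\varepsilon(t)$.
  Its optical metric is flat, with time coordinate $\eta=\int
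  dt/\sqrt\varepsilon$, and $Y=\sqrt\varepsilon$. If $Y$ is not
  constant, the pencil is $\spn(1,\eta)$, and orthogonality means
  $Y=c(\eta-\eta_0)^{\pm2}$. In terms of $t$, Huygens' principle holds
  exactly for
  \begin{equation}
    \varepsilon=c,\qquad\varepsilon=c\,|t-t_0|^{4/3},\qquad
    \varepsilon=c\,(t-t_0)^4 .
  \end{equation}
\end{example}

\section{Outlook and conclusion}

We have solved Hadamard's problem for Maxwell's equations with
conformally flat light cones and an arbitrary smooth impedance. Sharp
propagation does not require the impedance to be constant, or even to
be a plane wave. The exceptions (\ref{eq_five}) are rigid, and none of
them extends as a smooth positive function to all of Minkowski
spacetime. For every other medium, theorem~\ref{thm_tail} gives the
two components $R_\pm$ of the tail directly behind the wave front,
with no assumption that the inhomogeneity is weak.

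Two extensions are not covered by our proof. The first is an axion
term $\theta\,F\wedge F$ in the Lagrangian, which also leaves the
light cones unchanged. It rotates the plane of polarization along the
rays, and the curvature of this transport adds further terms to
$R_\pm$. The second is an optical metric which is not conformally
flat. Then the Weyl tensor can contribute to the reversal of helicity,
and the argument of theorem~\ref{thm_spheres} no longer applies. We do
not know whether a suitable impedance can cancel a tail that is caused
by conformal curvature.

\end{document}
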